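# Multi-indices for systems form a free algebra: defining identities and the sharp degree 2d+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned and Dotsenko proved that the populated multi-indices of a scalar singular SPDE form a free multi-Novikov algebra. We extend this theorem to systems with any number $d$ of unknowns, over any commutative ring. The multi-indices of a system form the free algebra defined by explicit identities of degree at most $2d+1$. For every $d$, identities of degree at most $2d$ do not suffice. We also show that all algebras of this variety embed in differential algebras exactly when $d=1$.

## 1. Introduction

### Previous results

Dzhumadil'daev and Löfwall [DL] realised free Novikov algebras inside free commutative differential algebras. Linares [Li] identified them with the multi-indices of scalar ODEs. Bruned and Dotsenko [BD] treated a family of commuting derivations. They showed that the populated multi-indices of a scalar SPDE, introduced in [BL], form a free multi-Novikov algebra. The strongest later result I know is due to Wang, Guo and Zhang [WGZ], who proved the analogue for noncommuting derivations; see also [GWZ].

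These theorems all concern one unknown, and their identities have degree 3. For several unknowns, Bruned and Laubie [BLa] found an obstruction to encoding vector-valued elementary differentials by a combinatorial set between trees and scalar multi-indices. We work component by component, where that obstruction does not apply.

### Setting

Let $\Bbbk$ be a nonzero commutative ring and $I=\{1,\dots,d\}$ a set of *colours*. Let $A$ be a set of *labels* with a surjective colour map $a\mapsto|a|\in I$. Fix a symmetric relation $\Gamma$ on $A$ containing all pairs of different colours. The main case is $\Gamma=A\times A$.

A *coloured algebra* is a family of $\Bbbk$-modules $(N_i)_{i\in I}$ with bilinear products
$$\triangleright_a:N_{|a|}\times N_j\to N_j\qquad(a\in A,\ j\in I).$$
A *differential algebra* is a commutative $\Bbbk$-algebra $B$ with derivations $\partial_a$ such that $\partial_a\partial_b=\partial_b\partial_a$ for $(a,b)\in\Gamma$. It gives a coloured algebra $B^\triangleright$, with a copy of $B$ in each colour and $x\triangleright_a y=x\,\partial_a y$.

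Let $X$ be a set of variables, each with a colour $|x|$. The free differential algebra is the polynomial ring $\mathcal D(X)=\Bbbk[\theta x]$. Here $x\in X$, and $\theta$ runs over the monoid generated by the letters $\partial_a$ subject to the commutations in $\Gamma$.

A monomial $\prod_v\theta_vx_v$ is a *multi-index of colour $j$* if it has two properties.

- **Populated.** For each colour $i$, the number of factors with $|x_v|=i$ equals $\delta_{ij}$ plus the total number of letters of colour $i$ in the $\theta_v$.
- **Connected.** Draw an arrow $|x_v|\to|a|$ whenever $\partial_a$ occurs in $\theta_v$. Then every colour $|x_v|$ can be reached from $j$.

Let $\mathcal M(X)_j$ be the span of these monomials. For $d=1$, connectedness is automatic and we obtain the usual populated multi-indices.

Put $R^a_y\,x=x\triangleright_a y$, so that $R^a_y$ maps colour $|a|$ to colour $|y|$. A *word* $\alpha:i\to j$ is a composable product of such operators, possibly empty. The elements $y$ are its *coefficients*. A *loop at $i$* is a nonempty word $i\to i$. Write
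$$\{z;x,y\}_{ab}=x\triangleright_a(y\triangleright_b z)-(x\triangleright_a y)\triangleright_b z .$$
Consider the following identities, for all choices of colours and labels for which they make sense:
$$\{z;x,y\}_{ab}=\{z;y,x\}_{ba}\qquad\text{for }(a,b)\in\Gamma,\tag{P}$$
$$\{z;\alpha x,\beta y\}_{ab}=\{z;\alpha y,\beta x\}_{ab}\qquad\text{for }|x|=|y|,\tag{S}$$
$$\alpha\beta\gamma\,x=\gamma\beta\alpha\,x\qquad\text{for }\alpha,\gamma:i\to j,\quad\beta:j\to i.\tag{T}$$
Here $x,y,z$ and the coefficients of the words are distinct variables. Their number is the *degree* of the identity. These identities hold in every $B^\triangleright$, because words act by multiplication and $\{z;x,y\}_{ab}=xy\,\partial_a\partial_bz$.

**Definition.** A *$d$-coloured multi-Novikov algebra* is a coloured algebra satisfying the identities (P), (S), (T) of degree at most $2d+1$.

If $A$ is finite, this is a finite list. For $d=1$ it is equivalent to the definition in [BD] when $\Gamma=A\times A$, and to the noncommuting definition in [WGZ] when $\Gamma=\emptyset$.

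### Results

**Theorem 1.** For every $X$, $\mathcal M(X)$ is a subalgebra of $\mathcal D(X)^\triangleright$, and it is the free $d$-coloured multi-Novikov algebra on $X$.

**Theorem 2.** Let $x,y,z$ have colour $1$, and let $u_k,v_k$ have colour $k$ for $2\le k\le d$. With any labels of the required colours, form the loops $R_y$ and $\alpha=R_zR_{v_d}R_{u_d}\cdots R_{v_2}R_{u_2}$ at $1$. The identity
$$\alpha R_y\,x=R_y\alpha\,x,$$
of degree $2d+1$, does not follow from the identities of degree at most $2d$ that hold in all $B^\triangleright$.

Consequently, if $X$ has infinitely many variables of each colour, $\mathcal M(X)$ is not free on $X$ in any variety defined by identities of degree at most $2d$.

**Theorem 3.** Every $d$-coloured multi-Novikov algebra embeds in some $B^\triangleright$ if and only if $d=1$.

The case $d=1$ of Theorem 1 recovers the freeness theorems for differential polynomials in [DL], [BD] and [WGZ]. The proof does not use them. The main new results are Theorems 1 and 2 for all $d\ge2$. In particular, adding colours to the degree 3 identities of [BD] does not suffice for any system. For one colour and one product, the embedding in Theorem 3 is due to Bokut, Chen and Zhang [BCZ].

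### Two applications

**Systems of SPDEs.** Consider, in $\nu$ space-time variables,
$$(\partial_t-\mathcal L_i)u_i=\sum_{\mathfrak l\in\mathfrak L^-}f_i^{\mathfrak l}(\mathbf u)\,\xi_{\mathfrak l},\qquad i\in I.$$
Take $A=I\times\mathbb N^\nu$ and $\Gamma=A\times A$. The derivation $\partial_{(j,\mathbf n)}$, of colour $j$, differentiates with respect to the $\mathbf n$-th derivative of $u_j$. Give $f_i^{\mathfrak l}$ colour $i$. By Theorem 1, the multi-indices of the system are freely generated by $I\times\mathfrak L^-$.

The "SPDE multi-indices" of [BD] also involve commuting space-time derivations $\delta_\mu$, with $[\partial_{(j,\mathbf n)},\delta_\mu]=n_\mu\partial_{(j,\mathbf n-e_\mu)}$. By the Poincaré–Birkhoff–Witt theorem, the associative algebra with these generators and commutation relations has basis $\theta\delta^{\mathbf k}$. The enlarged polynomial ring is therefore $\mathcal D(X)$ for $X=\{\delta^{\mathbf k}f_i^{\mathfrak l}\}$. Its multi-indices are freely generated by $\mathbb N^\nu\times I\times\mathfrak L^-$, and Theorem 2 applies to them.

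For $d=1$, these two freeness statements are the two main theorems of [BD], up to factorial normalisation.

**Vector fields.** Over a field of characteristic zero, take $A=I$ and $B=\Bbbk[u_1,\dots,u_d]$ with its partial derivatives. Then $B^\triangleright$ is the pre-Lie algebra $\bigoplus_iB\partial_i$ of polynomial vector fields, coloured by direction. Finite jets of polynomials can be prescribed freely, so no nonzero element of $\mathcal D(X)$ vanishes identically on $B$. Hence the coloured identities of this algebra have a finite basis of degree at most $2d+1$, and none of degree at most $2d$. We make no finite basis claim for its uncoloured identities.

### Sources of ideas

Grafting and braces are standard [CL, ML]. Identity (T) is modelled on Vasilovsky's graded identities of matrices [V] and on transpositions of Eulerian trails [P]. The criterion in Proposition 4(a) is known in another language, for derivations in context-free grammars [E]; we include a proof. The weight argument in Section 7 follows [KSO].

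## 2. Trees

A *tree* is defined recursively as an expression $z[a_1{:}t_1,\dots,a_m{:}t_m]$. Here $z\in X$, $m\ge0$, and $t_r$ is a tree of colour $|a_r|$. The tree has root $z$ and colour $|z|$. Children are ordered and edges are labelled.

The degree of a tree is its number of vertices. A *subtree* consists of a vertex and all its descendants. A *corolla* is a tree whose non-root vertices are all leaves.

Let $F(X)$ be the free module on trees. Define $s\triangleright_at$ as the sum, over the vertices $v$ of $t$, of the trees obtained by attaching $s$ as a new first child of $v$, with label $a$.

In any coloured algebra define braces by $\{z;\,\}=z$ and
$$\begin{aligned}\{z;y_1,\dots,y_m\}_{a_1\dots a_m}={}&y_1\triangleright_{a_1}\{z;y_2,\dots,y_m\}_{a_2\dots a_m}\\&-\sum_{r\ge2}\{z;y_2,\dots,y_1\triangleright_{a_1}y_r,\dots,y_m\}_{a_2\dots a_m}.\end{aligned}\tag{1}$$
Induction on $m$ gives the **grafting rule**: in $F(X)$, the brace $\{t;s_1,\dots,s_m\}_{a_1\dots a_m}$ is the sum of all ways of attaching each $s_r$, with label $a_r$, to a vertex of $t$. New children precede old ones and are ordered by index.

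In particular, $z[a_1{:}t_1,\dots,a_m{:}t_m]=\{z;t_1,\dots,t_m\}_{a_1\dots a_m}$, so $X$ generates $F(X)$. Given values of the variables in a coloured algebra, evaluate each tree as an iterated brace. By (1) and induction on the right factor, this evaluation respects the products. Hence $F(X)$ is the free coloured algebra.

By the Leibniz rule, the homomorphism $\Phi:F(X)\to\mathcal D(X)^\triangleright$ fixing $X$ is given by
$$\Phi\big(z[a_1{:}t_1,\dots,a_m{:}t_m]\big)=(\partial_{a_1}\cdots\partial_{a_m}z)\,\Phi(t_1)\cdots\Phi(t_m).$$
It sends trees to monomials. Call two trees *similar* if they have the same monomial. Then $K=\ker\Phi$ is spanned by differences of similar trees.

Every such difference comes from a multilinear one, in which no variable is repeated, by identifying variables. So, in studying $K$, we may assume that $X$ has infinitely many variables of each colour and consider only multilinear elements. The ideal $K$ consists of the identities of all the $B^\triangleright$. It is a *T-ideal*, that is, an ideal stable under substitutions.

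A *context* $\alpha:i\to j$ is a tree of colour $j$ in which a leaf of colour $i$ is replaced by a hole $\square$. The other vertices are *ordinary*. The context $\square$ is *trivial*. Write $\alpha t$ for the result of putting $t$ in the hole.

This operation is a composite of braces, so it preserves ideals. Moreover, $\Phi(\alpha t)=\Phi(\alpha)\Phi(t)$, where the *multiplier* $\Phi(\alpha)$ is the product of the factors at the ordinary vertices. A word with variables as coefficients is a context. A word with trees as coefficients is a sum of contexts.

## 3. Trees with a given monomial

The following *moves* preserve the monomial of a tree.

- **(p)** Swap two adjacent children of a vertex, together with their labels $a,b$, where $(a,b)\in\Gamma$.
- **(s)** Exchange two disjoint subtrees of the same colour, leaving in place the labels of the edges that attach them.
- **(t)** Replace a subtree $\alpha\beta\gamma t$ by $\gamma\beta\alpha t$, where $\alpha,\gamma:i\to j$ and $\beta:j\to i$ are contexts.

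**Proposition 4.** (a) The monomials of trees of colour $j$ are exactly the multi-indices of colour $j$. (b) Similar multilinear trees are connected by moves.

Fix a populated monomial of colour $j$ and an expression of each $\theta_v$ as a product of letters. Take one vertex $v$ for each factor, owning one coloured *slot* for each letter of $\theta_v$. Add a root slot $*$ of colour $j$.

A *wiring* is a colour-preserving bijection from vertices to slots. One exists because the monomial is populated. The parent of a vertex is the owner of the slot it occupies. A vertex is *grounded* if following parents leads to $*$, and *cyclic* if this returns to the vertex itself. The wirings without cycles are trees. A *switch* $(g\,u)$ exchanges the slots occupied by two vertices of the same colour.

Suppose that $g$ is grounded and $u$ is not. After the switch $(g\,u)$, the vertex $u$ is grounded. Following the new parent of $g$ shows that:

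- if $u$ was not cyclic, the cycles are unchanged;
- if $u$ was cyclic, its cycle disappears and no new cycle is created.

**Lemma 5.** Consider a wiring with a cycle, and a set $E$ of grounded vertices closed under taking parents. Draw an arrow $i\to i'$ if some vertex outside $E$, of colour $i$, owns a slot of colour $i'$. Suppose that every colour occurring outside $E$ is reachable from the colour of a grounded vertex outside $E$.

Then there is a sequence of switches $(g\,u)$, each with $g\notin E$ grounded and $u$ not grounded, in which $u$ is cyclic at the last step and only then.

*Proof.* Choose a shortest path $i_0\to\dots\to i_r$ from the colour of a grounded vertex $g\notin E$ to the colour of a cyclic vertex. If $r=0$, one switch suffices.

Otherwise choose $u\notin E$ of colour $i_0$ owning a slot of colour $i_1$. Let $u'$ occupy that slot; then $u'\notin E$. By minimality, $u$ is not cyclic. It is not grounded either, since $u'$ would then give a shorter path. The switch $(g\,u)$ grounds $u'$ and changes neither the cycles nor the slots occupied by $E$. Use induction on $r$. ∎

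*Proof of Proposition 4.* (a) The monomial of a tree is clearly populated and connected. Conversely, for a multi-index, Lemma 5 applies with $E=\emptyset$ to every wiring with a cycle. It removes the cycles one at a time.

(b) After moves (p), the two trees $t,t'$ are wirings with the same vertices and slots. Let $E_0$ consist of the vertices which, together with all their ancestors, occupy the same slots in both. If $t\ne t'$, we enlarge $E_0$ by applying moves to $t$.

There is a slot, either $*$ or owned by a vertex of $E_0$, occupied by different vertices $v$ in $t$ and $w$ in $t'$. Neither lies in $E_0$, so $w$ is not an ancestor of $v$ in $t$. If it is not a descendant of $v$ either, the switch $(v\,w)$ is a move (s) and enlarges $E_0$.

Suppose that $w$ is a descendant of $v$. Switching $v,w$ in $t$ gives a wiring $\sigma_0$ with exactly one cycle, which contains $v$. Put $E=E_0\cup\{w\}$. The vertices of $E$ occupy the same slots in $\sigma_0$ and $t'$.

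We check the hypothesis of Lemma 5. In $t'$, each vertex outside $E$ lies in a subtree that is disjoint from $E$ and attached at a slot owned by $E$. In $\sigma_0$, that slot is occupied by a grounded vertex outside $E$, with the colour of the subtree. This gives the required path of colours.

Let $\sigma_0,\dots,\sigma_h$ be the wirings preceding the last switch given by the lemma. In each, $v$ lies on the only cycle and $w$ is grounded. So switching $v,w$ in $\sigma_r$ gives a tree $t_r$, with $t_0=t$.

The switches between these wirings involve neither $v$ nor $w$. Thus $t_r$ and $t_{r+1}$ differ by a switch. It is a move (s), since switching a vertex with one of its descendants creates a cycle.

The last switch $(g\,u)$ turns $\sigma_h$ into a tree $\tilde t$ that agrees with $t'$ on $E$. It remains to connect $t_h$ to $\tilde t$.

Let $G$ be the grounded tree of $\sigma_h$, with subtrees $G_w,G_g$ at $w,g$. Removing $v$ and $u$ from their slots cuts the rest of $\sigma_h$ into two contexts:

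- $\alpha$, with root $v$ and hole at the slot vacated by $u$;
- $\gamma$, with root $u$ and hole at the slot vacated by $v$.

If $u=v$, there is one piece $\alpha$, and we take $\gamma$ trivial. Then $t_h$ is obtained from $G$ by replacing $G_w$ with $\alpha\gamma G_w$. Likewise, $\tilde t$ is obtained by replacing $G_g$ with $\gamma\alpha G_g$.

Since $g\notin E$, it is neither $w$ nor an ancestor of $w$. If $G_w=\beta G_g$, the required change is $\alpha\gamma\beta G_g\to\beta\gamma\alpha G_g$, a move (t). Otherwise $G_w$ and $G_g$ are disjoint, and two moves (s) give
$$(\alpha\gamma G_w,\ G_g)\to(\alpha G_g,\ \gamma G_w)\to(G_w,\ \gamma\alpha G_g).\qquad∎$$

In particular, the image of $\Phi$ is $\mathcal M(X)$.

## 4. The three families generate all identities

Fix $n$. Let $J$ be the T-ideal generated by the elements of $K$ of degree less than $n$, and write $\equiv$ for congruence modulo $J$. We use two observations repeatedly.

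**(J1)** Similar multilinear trees of degree $n$ are congruent if they share a subtree with at least two vertices. To see this, replace that subtree by a variable. They are also congruent if they have the form $\alpha t,\alpha t'$ with $\alpha$ nontrivial, since then $t-t'\in J$.

**(J2)** Let $\alpha,\alpha':i\to j$ be linear combinations of contexts with at most $n-2$ ordinary vertices. If their multipliers agree, one can replace $\alpha$ by $\alpha'$ anywhere, modulo $J$. Indeed, $\alpha x-\alpha'x\in J$.

Note also that any chosen child of a vertex can be brought to the first position by moves. Exchange it with the first child of its colour, then use (p) to pass the preceding children, which have other colours. Repeating this brings any two chosen children to the first two positions.

**Lemma 6.** Every context has the same multiplier as a linear combination of words with tree coefficients, having the same source, target and number of ordinary vertices.

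*Proof.* By composition, it suffices to treat contexts whose hole is a child of the root. Bring the hole to the first position. With $t=z[b_1{:}t_1,\dots,b_m{:}t_m]$, we have
$$z[a{:}\square,b_1{:}t_1,\dots,b_m{:}t_m]=R^a_t-\sum_r z[b_1{:}t_1,\dots,b_r{:}\square,\dots,b_m{:}t_m]\,R^a_{t_r}.$$
Use induction on the number of children of the root. ∎

For a context $C$ with two holes of the same colour, put
$$\Omega(C)=C(x,y)-C(y,x).$$

**Proposition 7.** Every multilinear element of $K$ of degree $n$ lies in the T-ideal $J'$ generated by $J$ and the identities (P), (S), (T) of degree $n$.

*Proof.* By Proposition 4, it suffices to treat single moves on multilinear trees of degree $n$.

*Move (t).* If two of the three contexts are trivial, the move does nothing. Otherwise each has at most $n-2$ ordinary vertices. By Lemma 6 and (J2), the difference of the two trees is congruent to a combination of consequences of (T) of degree at most $n$.

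*Move (p).* At a vertex with $m$ children, the move follows from the same move on a corolla of degree $m+1$. So assume that the tree is a corolla $z[a_1{:}x_1,\dots,a_m{:}x_m]$. By (1), any move (p) or (s) on this corolla that does not involve the first child holds modulo $J$.

To swap the first two children, substitute $z[a_3{:}x_3,\dots,a_m{:}x_m]$ for $z$ in (P) and apply the grafting rule. The terms in which $x_1,x_2$ are attached to different vertices cancel. What remains is the required difference, plus instances of (P) at the vertices $x_3,\dots,x_m$, placed in contexts.

*Move (s).* By (J1), we need only show that $\Omega(C)\in J'$ when $C$ has $n-2$ ordinary vertices. Use induction on the number $m$ of children of the root $z$. If both holes lie in the subtree of one child, (J1) applies.

Otherwise let $\alpha x$ and $\beta y$ be the two subtrees attached to $z$ that contain $x$ and $y$. We may assume that they are the first two, for the following reasons.

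- If $m+1<n$, rearrange the children using an identity of degree $m+1$.
- If $m+1=n$, the tree is a corolla. Use (p) to put all children of colour $|x|$ first. The exchange is a product of adjacent exchanges among these children. Only the exchange of the first two is not already known modulo $J$.

Let $a,b$ be the first two labels, and let $t$ be the tree left after deleting the first two subtrees. By the grafting rule,
$$\{t;\alpha x,\beta y\}_{ab}=C(x,y)+\sum C'(x,y),$$
where the root of each $C'$ has fewer than $m$ children. By Lemma 6, (J2) and (S), the left side is symmetric in $x,y$ modulo $J'$. By induction, so is each $C'$. Hence $\Omega(C)\in J'$. ∎

## 5. The degree bound

Assume that $n\ge2d+2$. We show that all identities (S) and (T) of degree $n$ lie in $J$. Since (P) has degree 3, Proposition 7 and induction on $n$ then prove Theorem 1.

We use the equality
$$R^b_wR^a_u=R^a_{u\triangleright_bw}-w[a{:}\square,b{:}u],\tag{2}$$
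valid for variables $u,w$.

**Lemma 8.** Let $\omega$ be a word whose coefficients are variables, three of which have the same colour. Then $\omega$ has the same multiplier as a combination of words with fewer factors and tree coefficients. These words have the same source, target and number of ordinary vertices as $\omega$.

*Proof.* Number the factors in order of application. Let the three coefficients occupy positions $p<q<r$. Write $R^b_wR^a_u$ for the factors in positions $p+1,p$. The factors in positions $q+1,\dots,r$ form a loop $\lambda$ at $|u|$, disjoint from this pair.

Put $s=\lambda u$. Suppressing $\Phi$, the Leibniz rule gives
$$\lambda\,\partial_au\,\partial_bw=\lambda\,\partial_a(u\,\partial_bw)-\partial_a(s\,\partial_bw)+\partial_as\,\partial_bw.$$
So $\omega$ has the same multiplier as $\omega_1-\omega_2+\omega_3$, where:

- $\omega_1$ replaces the pair by $R^a_{u\triangleright_bw}$;
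- $\omega_2$ deletes $\lambda$ and replaces the pair by $R^a_{s\triangleright_bw}$;
- $\omega_3$ deletes $\lambda$ and replaces the pair by $R^b_wR^a_s$. ∎

By (J2), a nontrivial identity (S) or (T) of degree $n$ containing such a word reduces to instances of identities of smaller degree. It therefore lies in $J$.

### 5.1 Identities (T)

We may assume that $\alpha$ and $\gamma$ are nonempty. Otherwise the identity is trivial, or it states that two loops commute and we rename them $\alpha,\gamma$.

We omit the argument $x$. By (J1), two composable arrangements of the factors are congruent if they have the same leftmost factor or the same rightmost factor.

If $i=j$ and $\beta$ is nonempty, then
$$\alpha\beta\gamma\equiv\alpha\gamma\beta\equiv\gamma\alpha\beta\equiv\gamma\beta\alpha.$$
So assume that $\beta$ is empty when $i=j$.

Call the leftmost coefficient of a nonempty word its *top*. Call the colours of its other coefficients *inner*.

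Suppose that an inner colour $k$ of $\gamma$ is $i$, $j$, or an inner colour of $\alpha$ or $\beta$. Split $\gamma=\gamma_2\gamma_1$ at $k$, with both parts nonempty. Rotate the loop $\alpha\beta$ cyclically to a loop $\lambda$ at $k$. Then
$$\alpha\beta\gamma\equiv\gamma_2\lambda\gamma_1\equiv\gamma\beta\alpha.$$
The same argument applies with $\alpha$ and $\gamma$ interchanged.

Suppose next that $\beta=\beta_2\beta_1$ splits at an inner colour equal to $i$ or $j$. In these two cases, respectively,
$$\alpha\beta\gamma\equiv\alpha\beta_1\gamma\beta_2\equiv\gamma\beta_1\alpha\beta_2\equiv\gamma\beta\alpha,$$
$$\alpha\beta\gamma\equiv\beta_1\alpha\beta_2\gamma\equiv\beta_1\gamma\beta_2\alpha\equiv\gamma\beta\alpha.$$

In the remaining case, each inner colour differs from $i,j$ and belongs to only one of the words. By Lemma 8, we may assume that it occurs at most twice. Counting $x$, the tops and the other coefficients gives
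$$n\le4+2(d-2)\quad\text{if }i\ne j,\qquad n\le3+2(d-1)\quad\text{if }i=j.$$
Both inequalities contradict $n\ge2d+2$.

Thus all identities (T) of degree $n$ lie in $J$. By the proof of Proposition 7, **all moves (t) in degree $n$ hold modulo $J$.**

### 5.2 Identities (S)

Consider linear combinations $C$ of two-hole contexts with $n-2$ ordinary vertices. Call $C$ *negligible* if $\Omega(C)\in J$. In the following rules, holes count as vertices.

**(N1)** A context is negligible if both holes lie in the subtree of one child of the root. This follows from (J1).

**(N2)** A move (s) in which one of the subtrees has at least two vertices does not affect negligibility. This also follows from (J1).

**(N3)** A context with root $z$ is negligible if the path from a hole to $z$ contains two vertices of colour $|z|$ besides $z$.

To see this, assume that (N1) does not apply. Cut at those two vertices to write $C=\mu\lambda\eta$. Here $\eta$ contains the given hole, $\mu$ contains the other, and $\mu,\lambda$ are nontrivial contexts $|z|\to|z|$. A move (t) gives $\lambda\mu\eta$, to which (N1) applies.

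**(N4)** If $t$ is a tree and $\alpha,\beta$ are words with fewer than $n-3$ factors in total, then $\{t;\alpha\square_1,\beta\square_2\}_{ab}$ is negligible. This follows from (S) in smaller degree.

Now let $C=z[a{:}\alpha\square_1,b{:}\beta\square_2]$ represent an identity (S) of degree $n$, with holes of colour $i$. The two words have $n-3\ge2d-1$ coefficients in total.

**Step 1: colours occurring in both words.** Suppose that a non-top coefficient $u$ of $\alpha$ has the same colour as a coefficient $q$ of $\beta$. Apply (2) to $u$ and its parent $w$. The first resulting term is negligible by (N4).

In the second term, $u$ is a leaf attached to $w$. Exchange it with the subtree at $q$, as (N2) permits. Both holes now descend from $w$, so (N1) applies.

By symmetry, we may assume that a colour occurring among the coefficients of both words occurs only at their tops. By Lemma 8, we may then assume that each colour occurs at most twice among all the coefficients.

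**Step 2: the colour of the holes.** Suppose that $i$ occurs twice among the coefficients. Up to symmetry, $C(x,y)$ is $C'(\lambda x,\mu y)$ or $C'(\lambda\mu x,y)$, where $\lambda,\mu$ are loops at $i$. By (J1),
$$C'(\lambda x,\mu y)\equiv C'(\lambda\mu y,x)\equiv C'(\mu\lambda y,x)\equiv C'(\mu x,\lambda y)\equiv C'(\lambda y,\mu x)\equiv C'(\lambda\mu x,y).$$
This proves negligibility in both cases.

We may therefore assume that $i$ occurs at most once. Since there are at least $2d-1$ coefficients, $i$ occurs exactly once and every other colour exactly twice.

**Step 3: the colour of the root.** If $|z|=i$, or if $|z|$ occurs twice in one word, (N3) applies. By Step 1, it remains to treat the case in which the tops $u$ of $\alpha$ and $v$ of $\beta$ both have colour $|z|$. In particular, $|a|=|b|=|z|$.

Write $\beta=R^e_v\beta_0$, $U=\alpha\square_1$ and $V=\beta_0\square_2$. The grafting rule gives
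$$\{v\triangleright_bz;U,V\}_{ae}=C+z[e{:}V,b{:}v[a{:}U]]+z[b{:}v[a{:}U,e{:}V]]+z[a{:}U,e{:}V,b{:}v].$$
The left side is negligible by (N4). The second and third terms on the right are negligible by (N3) and (N1), respectively. By (N2), it therefore suffices to prove that
$$C_1=z[a{:}v,e{:}V,b{:}U]$$
is negligible.

Put $C_0=z[e{:}V,b{:}U]$. The element $\Omega(C_0)$ lies in $K$ and has degree $n-1$, so $v\triangleright_a\Omega(C_0)\in J$. Expand this product according to the vertex to which $v$ is attached.

- Attachment to $z$ gives $\Omega(C_1)$.
- Attachment to $x$, or to $y$, gives a substitution instance of $\Omega(C_0)$, which lies in $J$.
- Attachment to a coefficient of $\beta_0$ gives a negligible context: exchange $v$ with $U$ by (N2), then use (N1).
- Attachment to a coefficient $w$ of $\alpha$ replaces a factor $R^f_w$ by $w[a{:}v,f{:}\square]$. This has the same multiplier as $w[g{:}\square,h{:}v]$, where $(g,h)=(a,f)$ if $|a|=|f|$, and $(g,h)=(f,a)$ otherwise. By (J2) and (2), replace it with $R^g_{v\triangleright_hw}-R^h_wR^g_v$. The first resulting term is negligible by (N4). The second is negligible by (N3), applied to $v$ and $u$.

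Hence $\Omega(C_1)\in J$.

We have shown that the identities (P), (S), (T) of degree at most $2d+1$ generate $K$. Since $F(X)/K\cong\mathcal M(X)$ by Proposition 4, **Theorem 1 is proved.** ∎

## 6. Proof of Theorem 2

Take $n=2d+1$, with $J$ as in Section 4. We construct a linear functional on multilinear trees in $x,y,z,u_k,v_k$ that vanishes on $J$ but not on the stated identity.

### Rigid shapes

The *shape* of a multilinear tree is the rooted tree on its variables, with edge labels and the order of children forgotten. Call a shape *rigid* if each colour occurs at most twice, and any two vertices of the same colour are siblings, parent and child, or the root and a leaf.

**A tree similar to one of rigid shape has the same shape.** Indeed, the monomial determines the leaves. For each colour, it also determines the multiset of parents of the vertices of that colour, where the root has parent $*$. So the only possible changes exchange the parents of two vertices of the same colour.

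For siblings, this changes nothing. For parent and child, it makes a vertex its own parent. For the root and a leaf, it makes a childless vertex the root. The last two changes are impossible.

Consequently, a functional that depends only on shapes and is supported on rigid shapes vanishes on $K$.

### The functional

Let $\pi$ run over the $2^{d-1}$ orderings obtained from
$$x,\ y,\ u_2,v_2,\ \dots,\ u_d,v_d,\ z$$
by transposing some of the pairs $u_k,v_k$. Let $\operatorname{sgn}\pi$ be the corresponding sign.

For a set $L$ of variables containing neither $x$ nor $z$, define a shape $\tau(\pi,L)$ with root $z$. The parent of any other variable is the first variable after it in $\pi$ that is not in $L$. The leaves are exactly $x$ and the elements of $L$. Two consecutive variables are siblings if the second is in $L$, and child and parent otherwise.

Set
$$Z=\sum_{\pi,L}\operatorname{sgn}(\pi)\,(-1)^{\#L}\,\tau(\pi,L).$$
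Let $\varphi(t)$ be the coefficient in $Z$ of the shape of $t$.

Only $L=\emptyset$ gives a shape with one leaf, and every shape in $Z$ has root $z$. Hence
$$\varphi(\alpha R_yx)=1,\qquad\varphi(R_y\alpha x)=0.$$

### Vanishing on $J$

The multilinear part of $J$ in our variables is spanned by elements
$$f\triangleright_aq,\qquad q\triangleright_af,\qquad f|_{p=s\triangleright_aq},\tag{3}$$
where $f\in K$ is multilinear of degree $n-1$ and $p,s,q$ are variables.

Indeed, $J$ is spanned by elements obtained from a multilinear identity of smaller degree by substituting $\triangleright$-monomials and then multiplying repeatedly by $\triangleright$-monomials. If one of these monomials is not a variable, it contains a product of two variables, and we obtain the third form. Otherwise we obtain one of the first two.

For a tree $f$, the value of $\varphi$ on an expression in (3) is the coefficient of the shape of $f$ in a sum $Z'$. In the three cases, $Z'$ is obtained from $Z$ by, respectively:

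1. deleting $q$, if it is the root and has one child;
2. deleting $q$, if it is a leaf;
3. contracting the edge from $s$ to $q$ into a vertex $p$, if $q$ is the parent of $s$.

Shapes to which the operation does not apply are discarded. It suffices to show that $Z'$ is always a combination of rigid shapes. These are all the possible cases.

- **Delete the root $z$.** Each pair $\{x,y\}$, $\{u_k,v_k\}$ still consists of siblings or of parent and child. The shapes are rigid.
- **Delete the leaf $x$ or $y$.** The other of these two is now a leaf, and $z$ is the root. The pairs $\{u_k,v_k\}$ are unaffected. The shapes are rigid.
- **Delete a leaf $u_k$ or $v_k$.** Transposing $u_k,v_k$ in $\pi$ changes the sign but not the resulting shape. So $Z'=0$.
- **Contract the edge from $x$ to its parent.** Since $x$ is a leaf, this deletes $x$ and renames its parent without changing its colour. The shapes are rigid.
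- **Contract the edge from $s\ne x,z$ to its parent $q$.** Adding $s$ to $L$, or removing it, does not change the parent of $s$. It only transfers children between $s$ and $q$. This changes the sign but not the contracted shape. So $Z'=0$.

Thus $\varphi$ vanishes on $J$, and $\alpha R_yx-R_y\alpha x\notin J$.

For the last assertion, the defining identities of a variety in which $\mathcal M(X)$ is free on $X$ generate $K$. If they all had degree at most $2d$, we would have $K=J$. ∎

For example, a system of two equations needs an identity of degree 5:
$$(((x\triangleright_1y)\triangleright_1u)\triangleright_2v)\triangleright_2z=(((x\triangleright_1u)\triangleright_2v)\triangleright_2z)\triangleright_1y.$$

## 7. Proof of Theorem 3

Let $d=1$. By Theorem 1, write the algebra as $\mathcal M(X)/Q$. Give $\theta x$ weight $\operatorname{length}(\theta)-1$, so that $\mathcal M(X)$ is the part of $\mathcal D(X)$ of weight $-1$.

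The differential ideal $\widetilde Q$ generated by $Q$ is spanned by the weight-homogeneous elements $m\,\theta q$, where $m$ is a monomial and $q\in Q$. Suppose that such an element has weight $-1$, and let $p$ be a new variable. By Proposition 4, $m\,\theta p$ is a combination of $\triangleright$-monomials, each containing $p$ once. Substituting $q$ for $p$ gives $m\,\theta q\in Q$.

Hence $\widetilde Q\cap\mathcal M(X)=Q$, and the algebra embeds in $(\mathcal D(X)/\widetilde Q)^\triangleright$.

Let $d\ge2$. Choose $|x|=|z|=|a|=1$ and $|y|=2$. Let $N$ be the quotient of $\mathcal M(\{x,y,z\})$ by the ideal generated by $x\triangleright_ay$. In colour 2, the part of this ideal that is multilinear in $x,y,z$ is spanned by
$$z\triangleright_b(x\triangleright_ay)=z\,\partial_bx\,\partial_ay+zx\,\partial_b\partial_ay,\qquad|b|=1.$$
No derivative of $z$ occurs here. So $(x\triangleright_az)\triangleright_ay=x\,\partial_az\,\partial_ay$ is nonzero in $N$. Every homomorphism $N\to B^\triangleright$ sends it to $(x\,\partial_ay)\,\partial_az=0$. Thus $N$ does not embed. ∎
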